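\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{Proofc}[1]{\smallskip\par\noindent\textbf{#1}\par}{\hfill$\Box$\bigskip\par}
\newcommand{\step}[1]{\smallskip\par\noindent\textbf{#1}\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf The yield curve of a steady Drucker--Prager flow: convexity, analyticity and sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the steady flow of a viscoplastic material with Drucker--Prager yield stress down an inclined channel with no-slip walls. Ntovoris and Regis showed that the velocity has compact support and enclosed the free boundary between two explicit curves. We prove that the square root of the velocity is concave on its support. We deduce that there is no moving plug, that the velocity has the optimal interior regularity $C^{1,1}$, and that the free boundary is a strictly convex real analytic curve tangent to the walls.

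We then locate this curve. Let $\lambda>1$ be the ratio of the slope to the friction coefficient. The depth of the flow is comparable to $\sqrt{\lambda^2-1}$ for every $\lambda$. As $\lambda\to\infty$, the free boundary lies uniformly $(1+o(1))\lambda^{-1}\log\lambda$ below the inner curve of Ntovoris and Regis. As $\lambda\to1$, it converges after rescaling to the free boundary of a limit problem.
\end{abstract}

\section{Introduction}
\paragraph{Setting of the problem}
Let $\Omega=(-1,1)\times(-\infty,0)$ and $\lambda\ge0$. This paper is about the solution $u=u_\lambda(y,z)$ of
\begin{equation}\label{eq:main}
-\dv(\nabla u+|z|q)=\lambda,\qquad |q|\le1,\qquad q\cdot\nabla u=|\nabla u|\qquad\text{in }\Omega,
\end{equation}
with $u(\pm1,z)=0$ and $\partial_zu(y,0)=0$. It is the minimizer of
\begin{equation}\label{eq:energy}
E_\lambda(u)=\int_\Omega\frac{|\nabla u|^2}{2}+|z||\nabla u|-\lambda u
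\end{equation}
among the functions $u\in W^{1,2}(\Omega)$ which vanish on the walls $y=\pm1$ and satisfy $z\nabla u\in L^1$.

\paragraph{The physical model}
Equation \eqref{eq:main} is derived in \cite{NR}. A material of viscosity $\nu$, whose yield stress is $\mu_s$ times the pressure, fills a deep channel of width $2l$ inclined at an angle $\theta$. Under gravity $g_0$, its velocity along the channel is
\begin{equation}\label{eq:phys}
\tilde u(ly,lz)=\frac{l^2g_0\sin\theta}{\nu}\,\frac{u_\lambda(y,z)}{\lambda},\qquad\lambda=\frac{\tan\theta}{\mu_s}.
\end{equation}
The sets $\{u>0\}$ and $\{u=0\}$ are the liquid and the solid phase, and their interface is the \emph{yield curve}.

\paragraph{The yield curve}
Ntovoris and Regis \cite{NR} proved that $u_\lambda$ exists, is unique, belongs to $W^{2,2}_{\rm loc}$, and is non-zero exactly when $\lambda>1$. Their main theorem places the yield curve between two explicit curves. The inner one, $|z|=\psi_\lambda(y)$, solves the curvature equation obtained by dropping the viscous term. The outer one is a dilation of $|z|=\psi_{\lambda_1}(y)$ for some $\lambda_1>\lambda$. It is always more than twice as deep as the inner one, and its depth does not tend to zero as $\lambda\downarrow1$. These bounds leave open the shape and the regularity of the yield curve, as well as its asymptotic position. We answer these questions in Theorems \ref{th:shape} and \ref{th:position}.

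The starting point is that $v=\sqrt{2u}$ is concave on its support. Where $\nabla v\ne0$, the equation has the form $-\tr(MD^2v)=R(\nabla v)$, with a positive matrix $M$ which is a convex function of $(v,z)$ for fixed $\nabla v$. Concave envelopes do not in general preserve the corresponding inequality. They do preserve a bound on the largest eigenvalue of $-MD^2v$. In the plane the Hessian of the envelope has rank at most one off the contact set, so there the trace and the largest eigenvalue agree.

\paragraph{Review of the literature}
For Bingham fluids, where the yield stress is constant, we refer to \cite{DL,FS}. Experiments and simulations for granular flows between rough walls are reported in \cite{JFP}. We know of no improvement of the estimates of \cite{NR} for \eqref{eq:main}. For the sum of the $1$-Laplacian and the $p$-Laplacian, continuity of the gradient was proved by Giga and Tsubouchi \cite{GiTs} for convex solutions and by Tsubouchi \cite{Ts1} in general. H\"older continuity of the gradient is stated as open in \cite{Ts2}. Our $C^{1,1}$ result concerns only the solution of \eqref{eq:main}.

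Concavity of the square root goes back to Makar-Limanov \cite{ML}, for the torsion problem. The envelope method, including the treatment of boundary points through a state constraint inequality, is due to Alvarez, Lasry and Lions \cite{ALL}. Rank-one Hessians in the plane are also central in \cite{CF}. Power concavity for the pure $1$-Laplacian is studied in \cite{GPS}.

At the free boundary we use the partial hodograph transform of \cite{KN}. It leads to a degenerate operator of the type met for the porous medium equation \cite{DH,Ko}, where concavity was used in \cite{DHL} to obtain smooth interfaces. We remove the degeneracy by adding variables, as in axially symmetric potential theory \cite{We}. The comparison principle, and the idea of building barriers from dilations of one curve, come from \cite{NR}.

\paragraph{Organization of the paper}
Section \ref{s:main} contains the statements. Concavity is proved in Section \ref{s:conc}. Section \ref{s:reg} treats the regularity of the yield curve, with the hodograph computation postponed to Appendix \ref{app}. Section \ref{s:pos} is devoted to its position.

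\section{Main results}\label{s:main}
Throughout, $\lambda>1$. For $\alpha\in[0,\pi/2]$ put
\[
T(\alpha)=\int_\alpha^{\pi/2}\frac{\cos\beta}{(\lambda-\cos\beta)^2}\,d\beta,\qquad J_\lambda=\frac1{T(0)},
\]
and define the even concave function $\psi=\psi_\lambda$ on $[-1,1]$ by
\begin{equation}\label{eq:psi}
\psi\big(1-J_\lambda T(\alpha)\big)=\frac{J_\lambda}{\lambda-\cos\alpha}.
\end{equation}
This is the function $-\phi_{K(\lambda)}$ of \cite{NR}. We have $J_\lambda=(\lambda-1)\psi(0)=\lambda\psi(1)$, and an elementary integration gives
\begin{equation}\label{eq:psi0}
\psi(0)=\frac{(\lambda+1)\sqrt{\lambda^2-1}}{\sqrt{\lambda^2-1}+\frac\pi2+\arcsin\frac1\lambda}>\frac2\pi\sqrt{\lambda^2-1}.
\end{equation}
The inequality holds because $\frac\pi2\lambda-\sqrt{\lambda^2-1}-\arcsin\frac1\lambda$ is increasing and vanishes at $\lambda=1$. In particular $\psi(0)=\lambda+1-\frac\pi2+O(1/\lambda)$ as $\lambda\to\infty$, and $\psi(0)\sim\frac{2\sqrt2}\pi\sqrt{\lambda-1}$ as $\lambda\downarrow1$.

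\begin{rem}[\bf Known facts]\label{r:known}
We extend $u$ evenly in $z$ to the strip $S=(-1,1)\times\R$ and write $x=(y,z)$. We take the following from \cite[Theorems 2.2 and 2.3, Section 4.4]{NR}.
\begin{enumerate}[label=(\alph*)]
\item The minimizer $u$ is unique, hence even in $y$. It is continuous, non-negative and non-zero. There is a field $q$ for which \eqref{eq:main} holds weakly in $S$.
\item The support $F\subset\overline S$ of $u$ is compact and contains $\{|y|\le1,\ |z|\le\psi(y)\}$.
\item $u\le\frac\lambda2(1-y^2)$. In particular $u\in C(\overline S)$.
\end{enumerate}
By symmetry we shall mostly work in $z>0$, where $z$ is the depth. We set $v=\sqrt{2u}$ and $m=\max v$.
\end{rem}

\begin{theo}[\bf Shape and regularity]\label{th:shape}
Let $\lambda>1$.
\begin{enumerate}[label=(\roman*)]
\item The set $F$ is convex and $\sqrt u$ is concave on $F$. There is an even, concave, continuous function $h=h_\lambda:[-1,1]\to(0,\infty)$ such that
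\[
\{u>0\}=\{|y|<1,\ |z|<h(y)\}.
\]
\item $\nabla u\neq0$ at every point of $\{u>0\}$ with $z\ne0$.
\item The function $h$ is real analytic in $(-1,1)$, with $h''<0$, and $h'(y)\to\mp\infty$ as $y\to\pm1$. The restriction of $v$ to $F$ extends analytically across $\Gamma=\{|y|<1,\ z=h(y)\}$ with $\nabla v\ne0$, and
\begin{equation}\label{eq:fb}
\frac{-hh''}{(1+h'^2)^{3/2}}+\frac1{\sqrt{1+h'^2}}=\lambda+|\nabla v|^2\quad\text{on }\Gamma.
\end{equation}
\item $u\in C^{1,1}_{\rm loc}(S)$. It is not $C^2$ near any point of $\Gamma$, and $u^\beta$ is not concave on $F$ for any $\beta>1/2$.
\end{enumerate}
\end{theo}

To describe the limit $\lambda\downarrow1$, let $\Pi=\R\times(0,\infty)$. Let $\mathcal Y$ be the set of $U\in W^{1,1}_{\rm loc}(\Pi)$ which vanish for $|y|>1$ and for large $z$, and satisfy $U_z\in L^2(\Pi)$. Define
\[
\mathcal E_0(U)=\int_\Pi\frac{U_z^2}2+z\,j_0(U_y,U_z)-U,\qquad
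j_0(a,b)=\begin{cases}a^2/(2|b|)&\text{if }b<0,\\0&\text{if }a=b=0,\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{theo}[\bf Position of the yield curve]\label{th:position}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $\lambda>1$ we have $h_\lambda>\psi_\lambda$ on $[-1,1]$, and
\[
\frac2\pi\sqrt{\lambda^2-1}<h_\lambda(0)\le2\sqrt{\lambda^2-1}.
\]
\item There is an absolute constant $C$ such that, for all large $\lambda$ and all $y\in[-1,1]$,
\[
\frac{\log\lambda-C}{\lambda}\le h_\lambda(y)-\psi_\lambda(y)\le\frac{\log\lambda+C(\log\lambda)^{2/3}}{\lambda}.
\]
\item The functional $\mathcal E_0$ has a unique minimizer $U_0$ in $\mathcal Y$. Up to a null set, $\{U_0>0\}=\{|y|<1,\ 0<z<h_0(y)\}$ for a positive concave function $h_0$. As $\lambda\downarrow1$,
\[
\frac{h_\lambda}{\sqrt{\lambda-1}}\to h_0\quad\text{locally uniformly in }(-1,1).
\]
Moreover $\frac{2\sqrt2}\pi<h_0(0)\le2\sqrt2$.
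\end{enumerate}
\end{theo}

\begin{cor}[\bf Monotonicity in the angle]\label{c:mono}
The quotient $u_\lambda/\lambda$ is pointwise non-decreasing in $\lambda$. Hence the physical flow rate $\int\tilde u$ is strictly increasing in $\theta\in(\arctan\mu_s,\pi/2)$.
\end{cor}

\begin{rem}[\bf Consequences and limitations]
\leavevmode
\begin{enumerate}
\item By Theorem \ref{th:shape} (ii), the curves $\partial\{u>0\}$ and $\partial\{\nabla u\ne0\}$ coincide in $\Omega$. The second is the usual definition of the yield curve, and it was not accessible in \cite{NR}. Corollary \ref{c:mono} settles the point left open in \cite[Remark 4.3]{NR}.
\item The inner curve of \cite{NR} is asymptotically exact for steep slopes, where
\[
h_\lambda(0)=\lambda+1-\frac\pi2+(1+o(1))\frac{\log\lambda}{\lambda}.
\]
Near the critical angle it has the right order but not the right constant.
\item We do not determine the order of contact of $\Gamma$ with the walls, nor the behaviour of $D^2u$ at the contact points. We have no closed formula for $h_0$.
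\end{enumerate}
\end{rem}

\section{Concavity}\label{s:conc}
\subsection{Comparison}
We first localize \cite[Proposition 4.2]{NR}.

\begin{lem}[\bf Local comparison]\label{l:comp}
Let $O\subset S$ be bounded and open, and let $f\in C(\overline O)\cap W^{1,2}_{\rm loc}(O)$. Let $\xi$ be a measurable field with $|\xi|\le1$ and $\xi\cdot\nabla f=|\nabla f|$. If $-\dv(\nabla f+|z|\xi)\ge\lambda$ in $\mathcal D'(O)$ and $f\ge u$ on $\partial O$, then $f\ge u$ in $O$. The same holds with these three inequalities reversed.
\end{lem}
\begin{Proofc}{Proof of Lemma \ref{l:comp}}
For $\eta>0$ the function $\chi=(u-f-\eta)_+$ has compact support in $O$. Test the equation for $u$ and the inequality for $f$ with $\chi$, and subtract. Since $(q-\xi)\cdot\nabla(u-f)\ge0$, we get $\int|\nabla\chi|^2\le0$, so $\chi=0$. The reversed case is identical.
\end{Proofc}

For $\varphi\in C^{1,1}_{\rm loc}$ with $\nabla\varphi\ne0$, let $n=-\nabla\varphi/|\nabla\varphi|$ and $\kappa=\dv n$ be the outer normal and the curvature of its level curves. Put
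\begin{align}
H[\varphi]&=\dv(|z|n)=|z|\kappa+\sgn(z)\,n_2,\notag\\
\A[\varphi]&=-\dv(\varphi\nabla\varphi-|z|n)=-\varphi\Delta\varphi-|\nabla\varphi|^2+H[\varphi].\label{eq:A}
\end{align}
For $\varphi>0$, $\A[\varphi]$ is the operator in \eqref{eq:main} applied to $\varphi^2/2$. The quantity $H$ depends only on the oriented level curve, and \emph{it is invariant under dilations about the origin}.

For $p\ne0$ and $r\ge0$ define
\[
M(z,r,p)=rI+|z|\frac{p^\perp\otimes p^\perp}{|p|^3},\qquad R(p)=\lambda+|p|^2-\frac{|p_2|}{|p|}\ge\lambda-1.
\]
With $p=\nabla\varphi$ and $M=M(z,\varphi,p)$, we have
\begin{equation}\label{eq:AM}
\A[\varphi]=-\tr(MD^2\varphi)-|p|^2-\sgn(z)\frac{p_2}{|p|}.
\end{equation}
Thus $\A[\varphi]-\lambda=-\tr(MD^2\varphi)-R(p)$ when $z\ne0$ and $zp_2\le0$.

The next lemma applies at every point of $F$, including those on the walls and on the free boundary.

\begin{lem}[\bf Touching from above]\label{l:touch}
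Let $x_0=(y_0,z_0)\in F$. Let $\varphi$ be smooth, with $v\le\varphi$ on $F$ near $x_0$, $v(x_0)=\varphi(x_0)$, and $p=\nabla\varphi(x_0)\ne0$. Put $\mathcal T=-\tr\big(M(z_0,v(x_0),p)D^2\varphi(x_0)\big)$. Then $\mathcal T\le\lambda+|p|^2+1$. If $z_0\ne0$ and $z_0p_2\le0$, then $\mathcal T\le R(p)$.
\end{lem}
\begin{Proofc}{Proof of Lemma \ref{l:touch}}
Suppose that one of the assertions fails. Adding $|x-x_0|^4$ to $\varphi$, we may assume that the contact is strict. By \eqref{eq:AM} and continuity, there are a small ball $B$ centred at $x_0$ and $\eta>0$ such that
\[
\nabla\varphi\neq0\text{ in }\overline B,\qquad\A[\varphi-\eta]>\lambda\ \text{ a.e. in }B,\qquad v\le\varphi-\eta\ \text{ on }F\cap\partial B.
\]
If $v(x_0)>0$, we may also assume $\varphi>\eta$ in $B$. If $v(x_0)=0$, the term $(\varphi-\eta)\Delta\varphi$ in \eqref{eq:A} is as small as we wish, so we may assume $H[\varphi]>\lambda$ a.e. in $B$.

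In both cases the $C^{1,1}$ function $f=\frac12(\varphi-\eta)_+^2$ and the field $\xi=\nabla\varphi/|\nabla\varphi|$ satisfy $-\dv(\nabla f+|z|\xi)\ge\lambda$ in $B$. Since $u=0$ on the walls and outside $F$, we have $u\le f$ on $\partial(B\cap S)$. Lemma \ref{l:comp} gives $u\le f$ in $B\cap S$. If $v(x_0)>0$, this is false at $x_0$. If $v(x_0)=0$, it shows that $u$ vanishes near $x_0$, contradicting $x_0\in F$.
\end{Proofc}

\subsection{The concave envelope}
Let $F^*$ be the convex hull of $F$ and $G$ its interior. Define
\[
w(p)=\max_{x\in F}\big(v(x)-p\cdot x\big),\qquad V(x)=\inf_{p\in\R^2}\big(w(p)+p\cdot x\big)\quad(x\in F^*).
\]
The function $w$ is convex and Lipschitz. The function $V$ is the concave envelope of $v|_F$. It is upper semicontinuous, and $V(x)$ is the maximum of $\sum t_iv(x_i)$ over the convex combinations $x=\sum t_ix_i$ with $x_i\in F$.

If $x\in\partial F^*$, the points $x_i$ with $t_i>0$ lie on $\partial F^*$, where $v=0$. Hence $V=0$ on $\partial F^*$, and $V\in C(F^*)$. Moreover $V>0$ in $G$, $V$ is even in each variable, and $\max V=V(0)=m$.

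\begin{lem}[\bf A matrix inequality]\label{l:leg}
Let $X=(X_1,X_2)=-\nabla w$. In the sense of matrix-valued measures,
\begin{equation}\label{eq:leg}
D^2w\ge\frac{M\big(X_2(p),v(X(p)),p\big)}{R(p)}\,dp.
\end{equation}
\end{lem}
\begin{Proofc}{Proof of Lemma \ref{l:leg}}
By Alexandrov's theorem, $w$ has a second order Taylor expansion at almost every $p$, and the distributional Hessian dominates the pointwise one. Fix such a $p$ with $p_2\ne0$. The point $X=X(p)$ is the unique maximizer in the definition of $w(p)$.

\step{Step 1. The sign of $X_2$}
Since $v$ is even in $z$, we have $X_2p_2\le0$. Suppose that $X_2=0$. Comparing $X$ with a point of $F$ and with its mirror image gives
\[
v(y,z)\le v(X)+p_1(y-X_1)-|p_2||z|\quad\text{on }F.
\]
By Remark \ref{r:known} (b), $F$ contains a vertical segment centred at $X$, so $v(X)>0$. For every $N>0$, the function $v(X)+p_1(y-X_1)+\frac12p_2z-Nz^2$ touches $v$ from above at $X$, with $\mathcal T=2Nv(X)$. For large $N$ this contradicts Lemma \ref{l:touch}. Hence $X_2p_2<0$.

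\step{Step 2. The Hessian}
Let $A>D^2w(p)$ be a symmetric matrix. For $x\in F$ near $X$, take $p'=p-A^{-1}(x-X)$ in the inequality $v(x)\le w(p')+p'\cdot x$. The Taylor expansion of $w$ gives
\[
v(x)\le v(X)+p\cdot(x-X)-\tfrac12A^{-1}(x-X)\cdot(x-X).
\]
By Lemma \ref{l:touch}, $\tr(A^{-1/2}MA^{-1/2})\le R(p)$. The matrix in this trace is non-negative, so $M\le R(p)A$. Let $A\downarrow D^2w(p)$.
\end{Proofc}

\begin{lem}[\bf The inequality for the envelope]\label{l:env}
We have $V\in C^{1,1}_{\rm loc}(G)$, and $\A[V]\le\lambda$ a.e. in $\{0<V<m\}$.
\end{lem}
\begin{Proofc}{Proof of Lemma \ref{l:env}}
\step{Step 1. Mollification}
Let $w_\eps=w*\rho_\eps$ for a standard mollifier, and let $V_\eps(x)=\inf_p(w_\eps(p)+p\cdot x)$. Then $|V_\eps-V|\le C\eps$. Let $x$ range over a compact subset of $G$. Since $w(p)+p\cdot x\ge|p|\operatorname{dist}(x,\partial G)$, the infimum is attained at a point $p_\eps$ which stays bounded. There $\nabla w_\eps(p_\eps)=-x$. Using $v(X(p))=w(p)+p\cdot X(p)$, we obtain
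\begin{equation}\label{eq:avg}
(X*\rho_\eps)(p_\eps)=x,\qquad\big((v\circ X)*\rho_\eps\big)(p_\eps)=V(x)+O(\eps).
\end{equation}
Now $M/R\ge rI/(\lambda+|p|^2)$. Hence \eqref{eq:leg} and \eqref{eq:avg} give $D^2w_\eps(p_\eps)\ge cI$, with $c>0$ independent of $x$ and of small $\eps$. By the inverse function theorem $V_\eps$ is smooth, with
\[
\nabla V_\eps=p_\eps,\qquad-D^2V_\eps=\big(D^2w_\eps(p_\eps)\big)^{-1}\le c^{-1}I.
\]
Therefore $V\in C^{1,1}_{\rm loc}(G)$, $p_\eps\to\nabla V$ locally uniformly, and $D^2V_\eps\to D^2V$ weakly-$*$ in $L^\infty_{\rm loc}$.

\step{Step 2. The largest eigenvalue}
On $\{0<V<m\}$ we have $\nabla V\neq0$. Away from $p=0$, the quotient $M/R$ is continuous in $p$, and it is linear in $(r,|z|)$. Moreover $(|X_2|*\rho_\eps)(p_\eps)\ge|z|$. So \eqref{eq:leg} and \eqref{eq:avg} give, locally uniformly on this set,
\[
D^2w_\eps(p_\eps)\ge\frac{M(z,V,\nabla V)}{R(\nabla V)}-o(1)I.
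\]
Write $M=M(z,V,\nabla V)$ and $R=R(\nabla V)$. Inverting and passing to the limit, we find
\begin{equation}\label{eq:eig}
0\le-M^{1/2}D^2V\,M^{1/2}\le R\,I\quad\text{a.e. in }\{0<V<m\}.
\end{equation}

\step{Step 3. The trace}
Let $x$ be a point with $z\ne0$ at which $V$ is twice differentiable and \eqref{eq:eig} holds. Concavity and symmetry give $zV_z\le0$. By \eqref{eq:AM}, it suffices to show that $-\tr(MD^2V)\le R$ at $x$.

If $V(x)=v(x)$, apply Lemma \ref{l:touch} to the second order Taylor polynomial of $V$ plus $\eta|\cdot-x|^2$, and let $\eta\to0$. If $V(x)>v(x)$, then $V$ is affine on an open segment containing $x$. Since we are in the plane, $D^2V(x)$ has rank at most one. The trace of the matrix in \eqref{eq:eig} is then its largest eigenvalue, which is at most $R$.
\end{Proofc}

\begin{Proofc}{Proof of Theorem \ref{th:shape} (i), (ii)}
\step{Step 1. A stress field on the set of maxima}
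Let $U=V^2/2$. By \eqref{eq:A}, Lemma \ref{l:env} and $\Delta V\le0$,
\begin{equation}\label{eq:Hbound}
H[V]\le\lambda+\Delta U\le\lambda+|\nabla V|^2\quad\text{a.e. in }\{0<V<m\}.
\end{equation}
Put $\delta_t=\max_{\{V=t\}}|\nabla V|^2$. Since $V$ is $C^1$, $\delta_t\to0$ as $t\uparrow m$. By the coarea formula, for almost every $t$ the $C^{1,1}$ convex curve $\{V=t\}$ satisfies $H\le\lambda+\delta_t$ at almost all of its points.

For such $t$, let $\xi_t=\nabla V/|\nabla V|$ on $\{0<V\le t\}$, and extend $\xi_t$ to $\{V>t\}\setminus\{0\}$ so that it is constant along rays from the origin. The field $\xi_t$ is locally Lipschitz in $G\setminus\{0\}$. In $\{V>t\}$ it is the inner unit normal to the dilations of $\{V=t\}$. By the dilation invariance of $H$,
\[
-\dv(|z|\xi_t)\le\lambda+\delta_t+\mathbf 1_{\{V<t\}}\Delta U\quad\text{in }\mathcal D'(G).
\]
The origin contributes nothing, because the field is bounded.

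Let $\xi$ be a weak-$*$ limit of $\xi_t$ along a sequence $t\uparrow m$. Then $|\xi|\le1$ and $\xi\cdot\nabla U=|\nabla U|$. Since $\Delta U=0$ a.e. on $\{V=m\}$, we obtain $-\dv(\nabla U+|z|\xi)\le\lambda$ in $\mathcal D'(G)$.

\step{Step 2. Concavity}
As $U=0$ on $\partial G$, Lemma \ref{l:comp} gives $U\le u$ in $G$. Hence $V=v$, $F=F^*$ and $\{u>0\}=G$. Together with the symmetries and Remark \ref{r:known} (b), this proves (i).

\step{Step 3. There is no plug}
By concavity, the critical points of $v$ in $G$ form the convex set $\{v=m\}$, which is symmetric in both axes. Suppose that it is not contained in $\{z=0\}$. Then it contains a point $(0,d)$ with $d>0$.

For almost every $t$ close to $m$, the curve $\{v=t\}$ crosses the axis $y=0$ horizontally at some $z\ge d$. By \eqref{eq:Hbound}, its curvature is at most $2(\lambda+1)/d$ in $\{z\ge d/2\}$. So it contains a point with $y\ge c$, where $c>0$ does not depend on $t$. Letting $t\uparrow m$ and using convexity and symmetry, we see that $u$ is constant near the origin.

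For small $\tau>0$, the function $\tau^2u(\cdot/\tau)$ is supported where $u$ is constant. Each term of \eqref{eq:energy} scales by $\tau^4$, so
\[
E_\lambda\big(u+\tau^2u(\cdot/\tau)\big)=(1+\tau^4)E_\lambda(u).
\]
Since $E_\lambda(u)<E_\lambda(0)=0$, this contradicts minimality and proves (ii).
\end{Proofc}

\section{Regularity of the yield curve}\label{s:reg}
In $G\setminus\{z=0\}$ the function $v$ is $C^{1,1}_{\rm loc}$ and solves $\A[v]=\lambda$. There the equation is locally uniformly elliptic with analytic coefficients. Hence $v$ is analytic in this set, by Schauder theory \cite{GT} and \cite{Mo}. Concavity gives
\begin{equation}\label{eq:nondeg}
v(x)-x\cdot\nabla v(x)\ge m\quad\text{in }G,
\end{equation}
which bounds $|\nabla v|$ from below near $\partial G$. An upper bound for the full gradient need not hold at the walls, but it does hold for the vertical derivative.

\begin{lem}[\bf A vertical Lipschitz bound]\label{l:lip}
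There is $\Lambda=\Lambda(\lambda)$ such that $|v_z|\le\Lambda$ in $G$.
\end{lem}
\begin{Proofc}{Proof of Lemma \ref{l:lip}}
By \eqref{eq:nondeg}, $|\nabla v|\ge c_0>0$ on $\{0<v<m/2\}$. Choose $\Lambda\ge1/c_0$ larger than the Lipschitz constant of $v$ on the compact convex set $\{v\ge m/4\}\subset G$. For small $s>0$ write $x'=x-se_2$ and set
\[
\varphi(x)=v(x')-\Lambda s,\qquad O=\{x\in S:\varphi(x)>v(x)\}.
\]
The set $O$ is bounded and open, with $\varphi>0$ in $O$ and $\varphi=v$ on $\partial O$. If $v(x')\ge m/2$, then $v(x)\ge m/4$, and so $x\notin O$. Hence $|\nabla v(x')|\ge c_0$ for $x\in O$, and concavity gives $0\le\kappa(x')\le-\Delta v(x')/c_0$.

Now compare \eqref{eq:A} for $\varphi$ at $x$ with \eqref{eq:A} for $v$ at $x'$. We have $|z|\le|z'|+s$ and $\sgn(z)n_2\le|n_2|=\sgn(z')n_2$. Therefore, a.e. in $O$,
\[
\A[\varphi](x)\le\lambda+\Lambda s\,\Delta v(x')+s\,\kappa(x')\le\lambda.
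\]
Lemma \ref{l:comp} gives $\varphi^2/2\le u$ in $O$, so $O$ is empty. Letting $s\to0$ we get $-v_z\le\Lambda$, and the lemma follows by symmetry.
\end{Proofc}

\begin{pro}[\bf Analytic extension]\label{p:an}
The function $h$ is real analytic in $(-1,1)$, and $v|_F$ extends analytically across $\Gamma$ with $v_z<0$.
\end{pro}

The proof uses Lemma \ref{l:lip} and is given in Appendix \ref{app}.

\begin{Proofc}{Proof of Theorem \ref{th:shape} (iii), (iv)}
\step{Step 1. Away from the walls}
Letting $v\to0$ in $\A[v]=\lambda$ gives \eqref{eq:fb}. Since $\lambda>1$, it follows that $h''<0$. Near $\Gamma$ we have $u=\frac12(\bar v_+)^2$, where $\bar v$ is the analytic extension and $\nabla\bar v\ne0$. Thus $u$ is $C^{1,1}$ there, and its second normal derivative jumps by $|\nabla\bar v|^2$. Also $u$ is comparable in $F$ to the square of the distance to $\Gamma$, so $u^\beta$ is not concave for $\beta>1/2$. Since $v\in C^{1,1}_{\rm loc}(G)$, (iv) follows.

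\step{Step 2. Contact with the walls}
Consider a point of $\{v=t\}\cap\{z>0\}$ with outer normal $(\sin\alpha,\cos\alpha)$. Lemma \ref{l:lip} and \eqref{eq:Hbound} give
\begin{equation}\label{eq:curv}
z\kappa\le\lambda+\frac{\Lambda^2}{\cos^2\alpha}.
\end{equation}
Suppose that $h'(1^-)=-\tan\alpha_0$ is finite, and fix $\alpha_0<\alpha_1<\alpha_2<\pi/2$. The only point of $F$ with a supporting line of normal angle in $[\alpha_1,\alpha_2]$ is $(1,h(1))$. As $t\downarrow0$, the convex sets $\{v\ge t\}$ converge to $F$. Hence the arcs of $\{v=t\}$ with $\alpha\in[\alpha_1,\alpha_2]$ shrink to that point, and their lengths tend to zero. But they turn by $\alpha_2-\alpha_1$, and their curvature is bounded by \eqref{eq:curv}, since $h(1)>0$. This is a contradiction.
\end{Proofc}

\begin{Proofc}{Proof of Corollary \ref{c:mono}}
The level curves of $u=u_\lambda$ are convex and $zu_z\le0$, so $\lambda+\Delta u=H[v]\ge0$ a.e. in $G$. For $\lambda'>\lambda$ and $f=\lambda'u/\lambda$ we get
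\[
-\dv(\nabla f+|z|q)=\lambda-\Big(\frac{\lambda'}\lambda-1\Big)\Delta u\le\lambda'\quad\text{in }G.
\]
Lemma \ref{l:comp}, applied to $u_{\lambda'}$, gives $f\le u_{\lambda'}$. The last assertion follows from \eqref{eq:phys}.
\end{Proofc}

\section{Position of the yield curve}\label{s:pos}
\subsection{Two monotone quantities}
Consider a convex arc in $\{z>0\}$ which starts on the axis $y=0$. We parametrize it by the angle $\alpha\in[0,\alpha_1]$, $\alpha_1\le\pi/2$, of its normal $n=(\sin\alpha,\cos\alpha)$. Suppose that $H=\lambda+a$ on it, with $a\ge0$. If $s$ is arclength, this means
\begin{equation}\label{eq:arc}
dy=\cos\alpha\,ds,\qquad dz=-\sin\alpha\,ds,\qquad ds=\frac{z\,d\alpha}{\lambda-\cos\alpha+a}.
\end{equation}
Let $\varrho=x\cdot n$ be its support function, and set
\[
J=z(\lambda-\cos\alpha),\qquad Y=y+JT(\alpha),\qquad\omega(\alpha)=\frac{\cos\alpha}{\lambda-\cos\alpha}-T(\alpha)\sin\alpha.
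\]
The graph of $\psi$ is such an arc, with $a=0$, $J=J_\lambda$ and $Y=1$.

\begin{lem}[\bf First integrals and their variation]\label{l:JY}
Along the arc,
\begin{equation}\label{eq:JY}
dJ=a\sin\alpha\,ds,\qquad dY=-a\,\omega\,ds,\qquad\varrho=Y\sin\alpha+J\omega,\qquad Y(0)=\frac{z(0)}{\psi(0)}.
\end{equation}
Moreover $\dfrac{\cos\alpha}\lambda\le\omega\le\dfrac{\cos\alpha}{\lambda-1}$.
\end{lem}
\begin{Proofc}{Proof of Lemma \ref{l:JY}}
The identities follow directly from \eqref{eq:arc} and the definitions, and the upper bound for $\omega$ is clear. For the lower bound, use $\sin\alpha\cos\beta\le\cos\alpha\sin\beta$ for $\beta\ge\alpha$:
\[
T(\alpha)\sin\alpha\le\cos\alpha\int_\alpha^{\pi/2}\frac{\sin\beta\,d\beta}{(\lambda-\cos\beta)^2}=\frac{\cos\alpha}{\lambda-\cos\alpha}-\frac{\cos\alpha}\lambda.
\]
\end{Proofc}

By Theorem \ref{th:shape}, the right half of $\Gamma$ is an arc of this kind, with $\alpha_1=\pi/2$, $Y(\pi/2)=1$ and $a=|\nabla v|^2$. From \eqref{eq:JY} and \eqref{eq:nondeg} we obtain
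\begin{equation}\label{eq:key}
\frac{h(0)}{\psi(0)}=1+\int_{\alpha=0}^{\pi/2}a\,\omega\,ds,\qquad a\ge\frac{m^2}{\varrho^2}.
\end{equation}
In particular $h(0)>\psi(0)$, and $J>J_\lambda$ along $\Gamma$.

\begin{lem}[\bf Reduction to the end points]\label{l:ends}
For all $y\in[-1,1]$,
\[
\frac{\lambda-1}\lambda\big(h(0)-\psi(0)\big)\le h(y)-\psi(y)\le\frac\lambda{\lambda-1}\big(h(1)-\psi(1)\big).
\]
\end{lem}
\begin{Proofc}{Proof of Lemma \ref{l:ends}}
The support functions of the two graphs differ by
\[
\Theta=(Y-1)\sin\alpha+(J-J_\lambda)\omega.
\]
Since $Y\ge1$ and $J\ge J(0)=(\lambda-1)h(0)$, we have $\Theta\ge\frac{\lambda-1}\lambda(h(0)-\psi(0))\cos\alpha$. On the other hand, Lemma \ref{l:JY} gives
\[
(Y(\alpha)-1)\sin\alpha\le\frac{\cos\alpha}{\lambda-1}\int_{\beta=\alpha}^{\pi/2}a\sin\beta\,ds=\frac{\cos\alpha}{\lambda-1}\big(J(\tfrac\pi2)-J(\alpha)\big).
\]
As $J(\pi/2)=\lambda h(1)$, it follows that $\Theta\le\frac\lambda{\lambda-1}(h(1)-\psi(1))\cos\alpha$. To conclude, note that for $0\le y\le1$ each of the two concave functions equals $\inf_{0\le\alpha<\pi/2}(\varrho(\alpha)-y\sin\alpha)/\cos\alpha$, with its own $\varrho$.
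\end{Proofc}

\begin{Proofc}{Proof of Theorem \ref{th:position} (i)}
The lower bounds follow from \eqref{eq:key}, Lemma \ref{l:ends} and \eqref{eq:psi0}. For the upper bound, test \eqref{eq:main} in $S$ with $\chi=\min\{u/\tau,1\}$, where $\tau>0$. This gives $\int|z||\nabla\chi|\le\lambda\int\chi$. We also have
\[
\lambda|\nabla\chi|\ge|\chi_z|+\sqrt{\lambda^2-1}\,|\chi_y|,\qquad\int_S|z||\chi_z|\ge\int_S\chi,\qquad\int_{-1}^1|\chi_y|\,dy\ge2\chi(0,z).
\]
Letting $\tau\to0$, we obtain $2\sqrt{\lambda^2-1}\,h(0)^2\le(\lambda^2-1)|F|\le4(\lambda^2-1)h(0)$.
\end{Proofc}

\subsection{A supersolution for steep slopes}
In this subsection $\lambda$ is large and the implied constants are absolute. Recall that $\psi(0)$ and $\psi(1)$ are both $\lambda+O(1)$.

\begin{pro}[\bf Supersolution]\label{p:super}
For $y=0$ and $y=1$,
\[
h(y)\le\psi(y)+\frac{\log\lambda+O((\log\lambda)^{2/3})}\lambda.
\]
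\end{pro}
\begin{Proofc}{Proof of Proposition \ref{p:super}}
\step{Step 1. An arc}
Let $N=(\log\lambda)^{1/3}\ge3$, and define $\alpha_1$ and $a$ by
\[
\cot\alpha_1=\frac N{\psi(1)},\qquad a(\alpha)=\frac{N+1}{N-1}\,\frac\lambda{\psi(1)^2\cos^2\alpha}.
\]
Solve \eqref{eq:arc} on $[0,\alpha_1]$ with this $a$. The system is linear in $(y,z)$, so we may scale the arc to run from a point $(0,z_0)$ to a point $(1,z_1)$. By Lemma \ref{l:JY},
\[
J(\alpha)\,T(0)\ge J(0)\,T(0)=Y(0)\ge Y(\alpha_1)\ge1.
\]
Hence $z\ge J_\lambda/\lambda=\psi(1)$ and $\varrho\ge\psi(1)\cos\alpha$ along the arc. Set
\[
\vartheta=\frac{\sin\alpha_1}{\varrho(\alpha_1)}=\frac1{1+z_1\cot\alpha_1}\le\frac1{N+1},\qquad\gamma^2=\frac\lambda{1-2\vartheta},\qquad\mu=\frac{1-\vartheta}{1-2\vartheta}.
\]
Then $\gamma^2\le\lambda\frac{N+1}{N-1}$, and so
\begin{equation}\label{eq:agamma}
a\ge\gamma^2/\varrho^2.
\end{equation}

\step{Step 2. The barrier}
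On the cone $\mathcal C=\{z\ge z_1|y|\}$, let $L$ be the positively $1$-homogeneous function which equals $1$ on the arc and on its mirror image in $y=0$. It is convex, and $\nabla L=n/\varrho$. With $\delta=1-|y|$ and $b=1-z/z_1$, define on $S\cap\{z\ge0\}$
\[
f=\begin{cases}\frac{\gamma^2}2(1-L)_+^2&\text{in }\mathcal C,\\[2pt]\frac\lambda2\,\delta\,(2\mu b-\delta)&\text{outside }\mathcal C,\end{cases}
\qquad
\xi=\begin{cases}-\nabla L/|\nabla L|&\text{in }\mathcal C,\\[2pt]\nabla f/|\nabla f|&\text{outside }\mathcal C.\end{cases}
\]
Extend both by reflection in $z=0$. We claim that $-\dv(\nabla f+|z|\xi)\ge\lambda$ in $\mathcal D'(S)$.

In $\mathcal C$, dilation invariance gives $-\dv(z\xi)=\lambda+a$. There $f$ is $C^1$, and $\Delta f\le\gamma^2/\varrho^2\le a$ by the convexity of $L$ and \eqref{eq:agamma}.

Outside $\mathcal C$ we have $0<\delta<b$ and $-\Delta f=\lambda$. On each of the two triangles $\sqrt f$ is concave, being a geometric mean of positive affine functions, and $f_z<0$. Hence $-\dv(z\xi)\ge0$ there.

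On the ray $z=z_1y$, $0<y<1$, we have $\delta=b=1-L$ and $L_y=\vartheta$. The two formulas for $f$ agree on it, because $\lambda(2\mu-1)=\gamma^2$. Their $y$-derivatives agree as well, because $\lambda(\mu-1)=\gamma^2\vartheta$. Thus $\nabla f$ and $\xi$ are continuous across this ray and its mirror image.

Across $z=0$ the field $|z|\xi$ is continuous. Since $f_z(y,0^+)\le0$, the singular part of $-\Delta f$ on this line is non-negative. The origin is removable, as all the fields are bounded. This proves the claim.

Lemma \ref{l:comp}, applied in a long rectangle, gives $u\le f$. Hence $h(0)\le z_0$ and $h(1)\le z_1$.

\step{Step 3. The end points of the arc}
Along the arc, $ds\le z_0\,d\alpha/(\lambda-1)$ and $J\le\lambda z_0$. Moreover
\[
T(\alpha_1)\le\frac{\cos^2\alpha_1}{(\lambda-1)^2}\le\frac{N^2}{(\lambda-1)^2\psi(1)^2},\qquad\int_0^{\alpha_1}\frac{d\alpha}{\cos\alpha}\le\log(1+2\tan\alpha_1)\le\log\lambda.
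\]
By \eqref{eq:JY}, $z_0/\psi(0)=1+J(\alpha_1)T(\alpha_1)+\int a\omega\,ds$. Dividing by $z_0$ and using $\log\lambda=N^3$, we get
\[
\frac1{\psi(0)}-\frac1{z_0}\le\frac\lambda{(\lambda-1)^2\psi(1)^2}\Big(N^2+\frac{N+1}{N-1}\log\lambda\Big)=\frac{\log\lambda+O(N^2)}{\lambda^3}.
\]
Therefore $z_0\le\psi(0)+(\log\lambda+O(N^2))/\lambda$. Next,
\[
0\le J(\alpha_1)-J(0)\le\frac{z_0}{\lambda-1}\int_0^{\alpha_1}a\,d\alpha=O(1),
\]
so $\lambda z_1=J(\alpha_1)+z_1\cos\alpha_1=(\lambda-1)z_0+O(N)$. Subtracting $\lambda\psi(1)=(\lambda-1)\psi(0)$ gives the required bound for $z_1$.
\end{Proofc}

\begin{Proofc}{Proof of Theorem \ref{th:position} (ii)}
The upper bound follows from Proposition \ref{p:super} and Lemma \ref{l:ends}. In particular $h(0)=\lambda+O(1)$. We turn to the lower bound.

\step{Step 1. The maximal velocity}
Let $W=\frac\lambda2(1-y^2)-u\ge0$. It vanishes on the walls and satisfies $-\Delta W=-\dv(|z|q)$. The function $\chi=\cos(\pi y/2)/\cosh z$ vanishes on the walls, decays exponentially, and satisfies $-\Delta\chi\ge\chi$. Using it as a test function, we find
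\[
\int_SW\chi\le\int_S\nabla W\cdot\nabla\chi\le\int_S|z||\nabla\chi|=O(1).
\]
Put $e=1-m^2/\lambda\in[0,1]$. Since $u\le m^2/2$, we have $W\ge3\lambda e/8$ for $|y|\le\sqrt e/2$. Hence $\lambda e^{3/2}=O(1)$, that is, $m^2=\lambda(1-O(\lambda^{-2/3}))$.

\step{Step 2. The logarithm}
On $\Gamma$ we have $z\ge\psi(1)$ and $\varrho\le1+h(0)\cos\alpha$. By \eqref{eq:key} and $m^2\le\lambda$,
\[
\frac a{\lambda-\cos\alpha+a}\ge\frac{m^2}{\lambda\varrho^2+m^2}\ge\frac{m^2}{\lambda(2+h(0)\cos\alpha)^2}.
\]
Insert this in \eqref{eq:key}, use $\omega\ge\cos\alpha/\lambda$, and substitute $r=\cos\alpha$, so that $|d\alpha|\ge|dr|$. We obtain
\begin{align*}
h(0)-\psi(0)&\ge\frac{\psi(0)\psi(1)m^2}{\lambda^2}\int_0^1\frac{r\,dr}{(2+h(0)r)^2}\\
&\ge\frac{\psi(0)\psi(1)m^2}{\lambda^2h(0)^2}\Big(\log\Big(1+\frac{h(0)}2\Big)-1\Big)=\frac{\log\lambda-O(1)}\lambda.
\end{align*}
Lemma \ref{l:ends} extends this bound to all of $[-1,1]$.
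\end{Proofc}

\subsection{The critical angle}
\begin{Proofc}{Proof of Theorem \ref{th:position} (iii)}
\step{Step 1. Rescaling}
Let $\eps=\lambda-1\in(0,1]$ and $U_\eps(y,z)=\eps^{-2}u_\lambda(y,\sqrt\eps z)$ on $\Pi$, extended by zero for $|y|>1$. By part (i), $U_\eps$ vanishes for $z\ge4$. Using $\int u=-\int zu_z$ on $\{z>0\}$, we see that $U_\eps$ minimizes
\[
\mathcal E_\eps(U)=\int_\Pi\frac{U_z^2+\eps U_y^2}2+z\,j_\eps(U_y,U_z)-U,\qquad j_\eps(a,b)=\frac{\sqrt{b^2+\eps a^2}+b}\eps,
\]
in $\mathcal Y\cap W^{1,2}(\Pi)$. The functions $j_\eps$ are convex, non-negative and $1$-homogeneous. They increase to $j_0$ as $\eps\downarrow0$, as one sees by writing $j_\eps=a^2/(\sqrt{b^2+\eps a^2}-b)$ for $a\ne0$.

\step{Step 2. Compactness}
From $\mathcal E_\eps(U_\eps)\le0$ and Poincar\'e's inequality in $z$, the quantities $\|U_\eps\|_{L^2}$, $\|\partial_zU_\eps\|_{L^2}$ and $\int zj_\eps(\nabla U_\eps)$ are bounded. For $\eps\le\sigma$ we have
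\[
|a|\le\sqrt\sigma\,j_\eps(a,b)+|b|/\sqrt\sigma.
\]
Since $\sigma$ is arbitrary, $z\,\partial_yU_\eps$ is equi-integrable as $\eps\to0$. Along a subsequence, therefore, $U_\eps\to U_0\in\mathcal Y$ in $L^1$, $\partial_zU_\eps\rightharpoonup\partial_zU_0$ in $L^2$, and $z\nabla U_\eps\rightharpoonup z\nabla U_0$ in $L^1$. Apply weak lower semicontinuity with $j_\sigma\le j_\eps$ for fixed $\sigma$, and then let $\sigma\downarrow0$. This gives $\mathcal E_0(U_0)\le\liminf\mathcal E_\eps(U_\eps)$.

\step{Step 3. Minimality}
Let $U\in\mathcal Y$ with $\mathcal E_0(U)<\infty$. Mollify $U(y/(1-\sigma),z)$ in $y$ at scale $\sigma$, and call the result $U^\sigma$. Then $U^\sigma\in\mathcal Y\cap W^{1,2}$, and Jensen's inequality gives $\limsup_{\sigma\to0}\mathcal E_0(U^\sigma)\le\mathcal E_0(U)$. For fixed $\sigma$,
\[
\mathcal E_\eps(U_\eps)\le\mathcal E_\eps(U^\sigma)\le\mathcal E_0(U^\sigma)+O(\eps).
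\]
Hence $U_0$ minimizes $\mathcal E_0$. The minimizer is unique by strict convexity in $U_z$, so the whole family $U_\eps$ converges to it.

For $U=r(1-y^2-z/\beta)_+$ with $r,\beta>0$, we have $\mathcal E_0(U)=c_1r^2/\beta+c_2r\beta^3-c_3r\beta$, where $c_i>0$. This is negative if first $\beta$ and then $r$ is chosen small. Thus $U_0\ne0$, and $\max U_\eps\ge c>0$ for small $\eps$.

\step{Step 4. The supports}
The functions $\hat h_\eps=h_\lambda/\sqrt\eps$ are concave and even, with $2/\pi\le\hat h_\eps(0)\le4$. Let $h_0$ be any locally uniform limit of a subsequence. It is positive in $(-1,1)$, and $U_0=0$ a.e. in $\{z>h_0(y)\}$. By Theorem \ref{th:shape} (i),
\[
\sqrt{U_\eps(y,z)}\ge\sqrt c\,(1-|y|)\big(1-z/\hat h_\eps(y)\big)\quad\text{for }0<z<\hat h_\eps(y).
\]
So $U_0>0$ a.e. in $\{z<h_0(y)\}$. Thus $U_0$ determines $h_0$, and the whole family $\hat h_\eps$ converges. Part (i) gives $h_0(0)\le2\sqrt2$.

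\step{Step 5. The constant}
By \eqref{eq:psi0}, $J_\lambda=1/T(0)$ is comparable to $\eps^{3/2}$. Hence, for a small absolute $c_*>0$, small $\eps$ and $0\le\alpha\le c_*\sqrt\eps$, we have $\lambda-\cos\alpha\le2\eps$ and $\omega\ge1/(2\eps)$. On the corresponding part of $\Gamma$,
\[
z\ge\frac{J_\lambda}{2\eps}\ge c\sqrt\eps,\qquad\varrho\le\alpha+h(0)\le C\sqrt\eps.
\]
Since $m^2\ge c\eps^2$ by Step 3, \eqref{eq:key} gives $a\ge c\eps$ there, and then $a\,ds\ge c\sqrt\eps\,d\alpha$ by \eqref{eq:arc}. So the integral in \eqref{eq:key} is bounded below by a positive constant. As $\psi_\lambda(0)/\sqrt\eps\to2\sqrt2/\pi$, we conclude that $h_0(0)>2\sqrt2/\pi$.
\end{Proofc}

\appendix
\section{Analyticity up to the yield curve}\label{app}
\begin{Proofc}{Proof of Proposition \ref{p:an}}
\step{Step 1. The hodograph transform}
Let $y$ range over a compact interval in $(-1,1)$ and let $t>0$ be small. Define $Z(y,t)>0$ by $v(y,Z(y,t))=t$, and put $Z(y,0)=h(y)$. For $t>0$ set
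\[
P=-\frac1{Z_t}=-v_z,\qquad k=Z_y,\qquad g=1+k^2,\qquad Q=P^2g=|\nabla v|^2.
\]
These functions are smooth for $t>0$. Concavity in $z$ gives $P\ge(v(y,0)-t)/Z\ge c$, and Lemma \ref{l:lip} gives $P\le\Lambda$. The functions $Z(\cdot,t)$ are concave and uniformly bounded on a slightly larger interval, so $|k|\le C$. Then $Q\le C$, and \eqref{eq:Hbound} bounds the curvature. In summary,
\begin{equation}\label{eq:bounds}
c\le P\le C,\qquad c\le Z\le C,\qquad|k|+|k_y|\le C.
\end{equation}
Thus $Z$ is Lipschitz. Interpolating between the bounds for $Z_t$ and $Z_{yy}$ gives $|k(y,t)-k(y,t')|\le C|t-t'|^{1/2}$ on a smaller interval.

In the variables $(y,t)$, the old derivatives $\partial_y$ and $\partial_z$ become $\partial_y+Pk\partial_t$ and $-P\partial_t$. Also $\nabla v=P(k,-1)$. Hence $\Delta v=\partial_y(Pk)+\frac12Q_t$, and $\A[v]=\lambda$ becomes
\begin{equation}\label{eq:hod}
t\,\partial_y(Pk)+\frac t2Q_t+Q=\sqrt g-\partial_y\Big(\frac{Zk}{\sqrt g}\Big)-\lambda.
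\end{equation}
We shall use the identities $k_t=P_y/P^2$ and $\frac12Q_t=PgP_t+kP_y$.

\step{Step 2. A uniformly elliptic equation in $\R^7$}
Differentiating \eqref{eq:hod} in $t$, we get
\[
(3+t\partial_t)(PgP_t+kP_y)+\partial_y\Big[tkP_t+\Big(\frac tP+\frac Z{g^{3/2}P^2}\Big)P_y+kP-\frac k{P\sqrt g}\Big]=\frac{kP_y}{P^2\sqrt g}.
\]
Put $t=|\zeta|^2/4$ with $\zeta\in\R^6$, and regard all the functions as functions of $(\zeta,y)$. For any $f(y,t)$ we have $\nabla_\zeta f=f_t\,\zeta/2$ and $\dv_\zeta(f\zeta/2)=3f+tf_t$. So, for $\zeta\neq0$,
\begin{equation}\label{eq:lift}
\dv(\mathsf A\nabla P)+\partial_y\Big(kP-\frac k{P\sqrt g}\Big)=\frac{kP_y}{P^2\sqrt g},\qquad
\mathsf A=\begin{pmatrix}Pg\,I_6&\frac k2\zeta\\[3pt]\frac k2\zeta^T&\frac{|\zeta|^2}{4P}+\frac Z{g^{3/2}P^2}\end{pmatrix}.
\end{equation}
The quadratic form of $\mathsf A$ at $(\eta,\eta')\in\R^6\times\R$ equals
\[
P|\eta|^2+P\Big|k\eta+\frac{\eta'\zeta}{2P}\Big|^2+\frac{Z\eta'^2}{g^{3/2}P^2}.
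\]
By \eqref{eq:bounds}, \eqref{eq:lift} is therefore a uniformly elliptic linear equation for $P$ with bounded coefficients and data.

Let $\chi_r(\zeta)$ be a cut-off which vanishes for $|\zeta|\le r$ and equals $1$ for $|\zeta|\ge2r$. Then $\int|\nabla\chi_r|^2=O(r^4)$ locally. Test \eqref{eq:lift} with $P\chi_r^2\chi^2$, where $\chi$ is a fixed cut-off. Since $P$ is bounded, we obtain $P\in W^{1,2}_{\rm loc}$ across $\{\zeta=0\}$. The same cut-offs show that \eqref{eq:lift} holds weakly across this set.

The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} gives $P\in C^{0,\beta}_{\rm loc}$ for some $\beta\in(0,1/2]$. By Step 1, $Z$ and $k$ are also $C^{0,\beta}$ in $(\zeta,y)$. So the coefficients of \eqref{eq:lift} are H\"older continuous, and $P\in C^{1,\beta}_{\rm loc}$ by \cite[Section 8.11]{GT}.

\step{Step 3. Smoothness}
From the definitions and \eqref{eq:hod},
\begin{equation}\label{eq:first}
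\begin{gathered}
\nabla_\zeta Z=-\frac\zeta{2P},\qquad Z_y=k,\qquad\nabla_\zeta k=\frac{P_y}{2P^2}\,\zeta,\\
k_y=-\frac{\lambda-g^{-1/2}+P^2g+\frac12Pg\,\zeta\cdot\nabla_\zeta P+\frac12|\zeta|^2kP_y}{\frac14|\zeta|^2P+Zg^{-3/2}}.
\end{gathered}
\end{equation}
The right-hand sides are analytic functions of $(\zeta,Z,k,P,\nabla P)$, since the denominators are bounded away from zero. They are continuous, so \eqref{eq:first} also holds at $\zeta=0$. If $P\in C^{j,\beta}$ and $Z,k\in C^{j-1,\beta}$ for some $j\ge1$, then \eqref{eq:first} gives $Z,k\in C^{j,\beta}$. Schauder estimates for \eqref{eq:lift} then give $P\in C^{j+1,\beta}$. By induction, $P$, $Z$ and $k$ are smooth in $(\zeta,y)$.

\step{Step 4. Analyticity}
Taking the divergence of \eqref{eq:first} gives equations for $\Delta Z$ and $\Delta k$. The only second derivatives on their right-hand sides are those of $P$. Together with \eqref{eq:lift}, they form an analytic second order system for $(P,Z,k)$. Its principal symbol at $\eta\in\R^7$ is triangular, with diagonal entries $\mathsf A\eta\cdot\eta$, $|\eta|^2$ and $|\eta|^2$, so the system is elliptic. By Morrey's theorem \cite{Mo}, smooth solutions of analytic nonlinear elliptic systems are analytic.

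Hence $Z(y,r^2/4)$ is analytic in $(y,r)$ near $r=0$. It is even in $r$, so $Z$ is analytic in $(y,t)$ up to $t=0$. In particular $h=Z(\cdot,0)$ is analytic. Since $Z_t=-1/P<0$, the inverse function theorem gives the analytic extension of $v$.
\end{Proofc}

\end{document}
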